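\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Erfc}{Erfc}
\DeclareMathOperator{\Erf}{Erf}

\title[Elementary barriers for $p$-caloric functions]
{Elementary barriers and short-time asymptotics\\
for game-theoretic $p$-caloric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

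\begin{abstract}
Let $u$ solve the heat equation for the game-theoretic $p$-laplacian,
$1<p\le\infty$, with initial value $0$ and boundary value $1$, in a possibly
unbounded domain. We give a short, self-contained proof of the short-time
formulas of Berti and Magnanini: the Varadhan-type formula with its rate, and the
formulas for the heat content and the $q$-means on a ball touching the boundary.
The proof compares $u$ with two Gaussians and two error functions, directly from
the definition of viscosity solution. It needs no elliptic problem, Laplace
transform, Bessel function or general comparison theorem.
\end{abstract}

\maketitle

\section{Introduction}

For $1<p<\infty$, the \emph{game-theoretic $p$-laplacian} is the operator
$$
\De_p^G u=\frac1p\left\{\De u+(p-2)\,
\frac{\langle\na^2u\,\na u,\na u\rangle}{|\na u|^2}\right\},
$$
and $\De_\infty^G$ is obtained by letting $p\to\infty$. We write $p'=p/(p-1)$,
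with $p'=1$ for $p=\infty$. Given a domain $\Om\subset\RR^N$, $N\ge2$, with
non-empty boundary $\Ga$, we study the problem
\begin{align}
u_t&=\De_p^Gu &&\text{in } \Om\times(0,\infty),\label{equation}\\
u&=0 &&\text{on } \Om\times\{0\},\label{initial}\\
u&=1 &&\text{on } \Ga\times(0,\infty).\label{boundary}
\end{align}
Throughout, $u$ is the bounded solution considered in \cite{BM1}. Thus $u$ takes
values in $[0,1]$, is continuous on $\ol\Om\times[0,\infty)$ except at
$\Ga\times\{0\}$, and satisfies \eqref{equation} in the viscosity sense (see the
Appendix). Our proofs apply to any function with these properties and these data.

Let $d_\Ga$ be the distance from $\Ga$. For $p=2$, the work of Varadhan \cite{Va}
shows that $d_\Ga$ determines the exponential decay of $u$ as $t\to0^+$; see also
\cite{EI}. Magnanini and Sakaguchi \cite{MS1} found that the integral of $u$ over
a ball touching $\Ga$ detects the curvatures of $\Ga$. Berti and Magnanini
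\cite{BM1} extended both results to $1<p\le\infty$. Their first-order formula is
\begin{equation}\label{varadhan}
\lim_{t\to0^+}4t\log u(x,t)=-p'\,d_\Ga(x)^2,\qquad x\in\ol\Om,
\end{equation}
valid if $\Ga=\pa(\RR^N\setminus\ol\Om)$. When $\Ga$ is locally a graph with a
given modulus of continuity, they refine it to
\begin{equation}\label{rate}
4t\log u(x,t)+p'\,d_\Ga(x)^2=O(t\log\psi(t))\quad\text{as } t\to0^+,
\end{equation}
where $\psi$, defined in \eqref{psi}, depends on the modulus.

Their second-order formulas concern a ball $B_R(x)\subset\Om$ whose closure meets
$\Ga$ at a single point $y_x$, where $\Ga$ has principal curvatures
$\ka_1,\dots,\ka_{N-1}<1/R$. Set
$$
\Pi=\prod_{j=1}^{N-1}(1-R\ka_j),
$$
and let the \emph{$q$-mean} $\mu_q^u(x,t)$ be the constant closest to $u(\cdot,t)$
in $L^q(B_R(x))$. Then, with explicit constants and for $1<q<\infty$,
\begin{align}
\lim_{t\to0^+}t^{-\frac{N+1}4}\int_{B_R(x)}u(z,t)\,dz
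&=\frac{c_N\,R^{\frac{N-1}2}}{(p')^{\frac{N+1}4}\sqrt\Pi},\label{content}\\
\lim_{t\to0^+}\Bigl(\frac{R^2}t\Bigr)^{\frac{N+1}{4(q-1)}}\mu_q^u(x,t)
&=\biggl\{\frac{C_{N,q}}{(p')^{\frac{N+1}4}\sqrt\Pi}\biggr\}^{\frac1{q-1}}.
\label{mean}
\end{align}

The long part of the proof of \eqref{varadhan}--\eqref{rate} in \cite{BM1} is the
upper bound. It uses a Bessel series for the solution in a ball, its monotonicity
in time, and its Laplace transform, which solves a resolvent equation; see also
\cite{Be}. The shortest route we know of is the later one of \cite{BM2}, written
for Pucci operators. It avoids the Laplace transform, but still needs the radial
solution of the resolvent equation (a modified Bessel function), its asymptotic
expansion, and the comparison theorem of \cite{GGIS}. The recent paper \cite{BMM},
on linear equations with variable boundary values, also passes through the
resolvent equation. Formulas \eqref{content}--\eqref{mean} are derived in
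\cite{BM1} with the co-area formula and a lemma of \cite{MS1} on the area of
surfaces parallel to $\Ga$.

Our purpose is to prove \eqref{varadhan}--\eqref{mean}, in the same generality,
with none of these tools. Put
\begin{equation}\label{notation}
\tau=\frac{4t}{p'},\qquad U(z,\tau)=u(z,t),\qquad k=\frac{N+p-2}{2(p-1)},
\end{equation}
with $k=1/2$ for $p=\infty$. The proof rests on two estimates, in which
$d=d_\Ga(z)$:
\begin{gather}
U(z,\tau)\le e\,\Bigl(1+\frac{d^2}\tau\Bigr)^k e^{-d^2/\tau},\label{upper}\\
\Bigl|U(z,\tau)-\Erfc\Bigl(\frac d{\sqrt\tau}\Bigr)\Bigr|
\le\frac{\sqrt\tau}\rho\Bigl(2k+\frac{d^2}\tau\Bigr).\label{layer}
\end{gather}
Here $\Erfc(s)=\frac2{\sqrt\pi}\int_s^\infty e^{-r^2}dr$. The first estimate holds
in every domain. The second holds if $\Ga$ has interior and exterior tangent balls
of radius $\rho$ at the point nearest to $z$.

In Section \ref{sec:first} we obtain \eqref{upper} by reversing time in the same
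Gaussian that gives the lower bound. This proves \eqref{varadhan} and
\eqref{rate}, and shows that \eqref{varadhan} is locally uniform with no
assumption on a modulus of continuity. In Section \ref{sec:second} we prove
\eqref{layer} and deduce \eqref{content} and \eqref{mean} by rescaling and
dominated convergence: \eqref{layer} gives the limit and \eqref{upper} the
majorant. This also bypasses a step of \cite{BM1} that needs further justification
(Remark \ref{rem:step}). The Appendix contains the comparison argument, with proof.

Several ingredients are borrowed, although all are proved here. The Gaussian
solution of \eqref{equation} is due to Banerjee and Garofalo
\cite[Proposition 4.1]{BG}. Its time reversal is the classical tool for
Tychonoff-type maximum principles (\cite[\S2.3.3]{Ev}; for \eqref{equation},
compare \cite[Theorem 4.2]{BG}), and it also appears in crossing estimates for
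Brownian motion \cite{RS}. The lower Gaussian barrier, the choice of its pole in
the proof of \eqref{rate}, and the passage from integrals to $q$-means follow
\cite{BM1}. Barriers modelled on the one-dimensional profile are used, for other
equations, in \cite[Section 3]{MS2}. The rescaling is the usual one in Laplace's
method.

\section{First-order asymptotics}\label{sec:first}

\subsection{The equation for radial functions}

We use the notation \eqref{notation} from now on. By a \emph{radial function} we
mean a function
$$
w(z,\tau)=W(\si,\tau),\qquad \si=|z-a|^2,
$$
where $a\in\RR^N$, $W$ is smooth on $[0,\infty)\times(0,T]$ for some finite $T$,
and $W_\si$ never vanishes. Its gradient is parallel to $z-a$, and
$$
\na^2w=2W_\si\,I+4W_{\si\si}\,(z-a)\otimes(z-a).
$$
Hence the operator of \eqref{equation}, written in the time $\tau$, acts on $w$ as
\begin{equation}\label{radial}
\cP w:=w_\tau-\frac{p'}4\,\De_p^Gw=W_\tau-\si W_{\si\si}-kW_\si .
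\end{equation}
At the only critical point, $z=a$, the Hessian is a multiple of $I$. So
\eqref{radial} holds there too, whichever unit vector replaces $\na w/|\na w|$.

\subsection{Two Gaussian barriers}

The function
$$
G(\si,\tau)=|\tau|^{-k}e^{-\si/\tau}
$$
satisfies $G_\tau=(\si/\tau^2-k/\tau)\,G=\si G_{\si\si}+kG_\si$ for \emph{both}
signs of $\tau$. Negative times give a barrier from above, and positive times a
barrier from below.

\begin{lem}[The bound from above]\label{lem:upper}
In any domain, \eqref{upper} holds on $\ol\Om\times(0,\infty)$.
\end{lem}

\begin{proof}
The claim is trivial on $\Ga$. Let $x\in\Om$, $0<\rho<d=d_\Ga(x)$ and $0<T<S$. For
$0<\tau\le T$, set
$$
w(z,\tau)=\Bigl(\frac S{S-\tau}\Bigr)^k
\exp\Bigl(\frac{|z-x|^2}{S-\tau}-\frac{\rho^2}S\Bigr).
$$
This is a positive multiple of $G(|z-x|^2,\tau-S)$, so $\cP w=0$, and $w\ge1$
outside $B_\rho(x)$. By Lemma \ref{lem:comparison}(a), $U(x,T)\le w(x,T)$. Letting
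$\rho\to d$, we get
$$
U(x,T)\le\Bigl(\frac S{S-T}\Bigr)^k e^{-d^2/S}.
$$
Choose $S=T+T^2/d^2$. Then $S/(S-T)=1+d^2/T$ and $d^2/S\ge d^2/T-1$.
\end{proof}

\begin{lem}[The bound from below]\label{lem:lower}
If $B_\rho(a)\cap\Om=\varnothing$ with $\rho>0$, then
\begin{equation}\label{lower}
U(z,\tau)\ge\Bigl(\frac{\rho^2}{k\tau}\Bigr)^k e^{-|z-a|^2/\tau}
\quad\text{on } \ol\Om\times(0,\infty).
\end{equation}
\end{lem}

\begin{proof}
The right-hand side $w$ satisfies $\cP w=0$. For $z\in\Om$ we have $|z-a|\ge\rho$,
so that $w\le(se^{-s})^k\le1$ with $s=|z-a|^2/(k\tau)$. For $\tau\le T$, we have
$s\to\infty$ if $\tau\to0$ or $|z|\to\infty$. Thus Lemma
\ref{lem:comparison}(b) applies for every $T$.
\end{proof}

\subsection{Varadhan's formula in general domains}

Let $\om$ be continuous and strictly increasing on $[0,\infty)$, with $\om(0)=0$.
The domain $\Om$ is \emph{of class $C^{0,\om}$} if there is $r>0$ with the
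following property. For each $y\in\Ga$, in suitable orthonormal coordinates
$(z',z_N)$ centered at $y$, the sets $\Om$ and $\Ga$ are given in $B_r(y)$ by
$z_N<\phi(z')$ and $z_N=\phi(z')$, and $\phi$ has modulus of continuity $\om$ on
the projection of $\Ga\cap B_r(y)$. We then set
\begin{equation}\label{psi}
\psi(t)=\min_{0\le s\le r}\sqrt{s^2+[t-\om(s)]^2},
\end{equation}
and note that $0<\psi(t)\le t$ for $t>0$.

\begin{thm}[Convergence and its rate]\label{th:first}
Let $1<p\le\infty$.
\begin{enumerate}[(i)]
\item If $\Ga=\pa(\RR^N\setminus\ol\Om)$, then \eqref{varadhan} holds uniformly on
compact subsets of $\ol\Om$.
\item If $\Om$ is of class $C^{0,\om}$, then \eqref{rate} holds uniformly on every
subset of $\ol\Om$ on which $d_\Ga$ is bounded.
\end{enumerate}
\end{thm}

\begin{proof}
The quantity to be estimated is $p'E$, where $E=\tau\log U+d_\Ga^2$. By
\eqref{upper},
\begin{equation}\label{E}
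E\le\tau+k\tau\log(1+d_\Ga^2/\tau),
\end{equation}
and the right-hand side is $O(t\log t)$ uniformly where $d_\Ga$ is bounded.

(i) Let $K\subset\ol\Om$ be compact and $\de>0$. Every point of $\Ga$ is a limit
of points outside $\ol\Om$, so the open sets
$$
\{x:\ |x-a|^2<d_\Ga(x)^2+\de\},\qquad a\notin\ol\Om,
$$
cover $K$. Take a finite subcover, and let $\rho>0$ be the least distance from
$\Om$ of the corresponding points $a$. By \eqref{lower},
$$
E\ge k\tau\log\frac{\rho^2}{k\tau}-\de\quad\text{on } K.
$$
Since $\de$ is arbitrary, this and \eqref{E} show that $E\to0$ uniformly on $K$.

(ii) Let $x\in\ol\Om$ and $0<t<r/2$. Use the coordinates centered at a point
$y\in\Ga$ nearest to $x$, and put $a=(0',t)\notin\Om$. The ball $B_{\psi(t)}(a)$
lies in $B_r(y)$. By \eqref{psi} it misses the surface $z_N=\om(|z'|)$, hence lies
above it, whereas $z_N\le\om(|z'|)$ on $\Ga\cap B_r(y)$. So the ball misses $\Ga$,
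and therefore $\Om$. As $|x-a|\le d_\Ga(x)+t$, \eqref{lower} gives
$$
E(x,\tau)\ge k\tau\log\frac{\psi(t)^2}{k\tau}-2t\,d_\Ga(x)-t^2.
$$
This and \eqref{E} prove \eqref{rate}, because $|\log t|\le|\log\psi(t)|$ for
$t<1$.
\end{proof}

\begin{rem}
Theorem \ref{th:first} contains Theorems 2.9 and 2.11 of \cite{BM1}. It extends,
as in \cite[Corollary 2.13]{BM1}, to a solution $0\le v\le h_2$ whose boundary
values lie between two positive constants $h_1\le h_2$. Indeed, the proof of
\eqref{upper} applies unchanged to $v/h_2$, and that of \eqref{lower} to $v/h_1$.
\end{rem}

\section{Second-order asymptotics}\label{sec:second}

\subsection{Two barriers near a smooth boundary}

In a half-space the solution is $\Erfc(d_\Ga/\sqrt\tau)$. We adapt it to a ball by
replacing the distance with a quadratic polynomial. The resulting error in the
equation consists of a term with the right sign and a term of order
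$\tau^{-1/2}$, which is integrable in time.

\begin{lem}[The boundary layer]\label{lem:layer}
Let $z\in\Om$, $d=d_\Ga(z)$, and write $z=y+d\,\nu$ with $y\in\Ga$ and $|\nu|=1$.
If $B_\rho(y+\rho\nu)\subset\Om$ and $B_\rho(y-\rho\nu)\cap\Om=\varnothing$, then
\eqref{layer} holds for all $\tau>0$.
\end{lem}

\begin{proof}
For all $s\in\RR$, the function $f(s,\tau)=\Erfc(s/\sqrt\tau)$ satisfies
\begin{equation}\label{f}
4f_\tau=f_{ss},\qquad sf_{ss}\ge0,\qquad -2/\sqrt\tau<f_s<0.
\end{equation}
Given a center $a$, consider the radial functions $w^\pm$ defined by
$$
W^\pm(\si,\tau)=f(s,\tau)\pm\frac{2k\sqrt\tau}\rho,
\qquad s=\pm\frac{\rho^2-\si}{2\rho}.
$$
Since $\si=\rho^2\mp2\rho s$, formula \eqref{radial} gives
$$
\pm\cP w^\pm=\frac1{2\rho}
\Bigl[sf_{ss}+k\Bigl(f_s+\frac2{\sqrt\tau}\Bigr)\Bigr]\ge0 .
$$

Suppose that $\ol{B_\rho(a)}\subset\Om$. As $w^+>0$, and $w^+\ge1$ outside
$B_\rho(a)$, Lemma \ref{lem:comparison}(a) gives $U\le w^+$. Suppose instead that
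$\ol{B_\rho(a)}\cap\ol\Om=\varnothing$. On $\Om$, the argument $s$ in $w^-$ then
has a positive lower bound and tends to infinity at infinity, so Lemma
\ref{lem:comparison}(b) gives $w^-\le U$. By continuity in $\rho$, both
inequalities persist when the closed ball touches $\Ga$.

Now take $a=y\pm\rho\nu$ in $w^\pm$. At $z$ we have $\si=(\rho\mp d)^2$, that is,
$s=d\mp d^2/(2\rho)$. Hence
$$
f\Bigl(d+\frac{d^2}{2\rho},\tau\Bigr)-\frac{2k\sqrt\tau}\rho\le U(z,\tau)\le
f\Bigl(d-\frac{d^2}{2\rho},\tau\Bigr)+\frac{2k\sqrt\tau}\rho,
$$
and \eqref{layer} follows from the bound on $f_s$ in \eqref{f}.
\end{proof}

\subsection{Asymptotics for the heat content}

In the rest of this section we make the following assumption on $B=B_R(x)$.
\begin{itemize}
\item[(H)] $\ol B\setminus\Om=\{y_x\}$, the domain $\Om$ is of class $C^2$ near
$y_x\in\Ga$, and the principal curvatures of $\Ga$ at $y_x$, taken with respect to
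the inner normal, satisfy $\ka_j<1/R$.
\end{itemize}
We denote by $\beta_n$ the volume of the unit ball of $\RR^n$ and, for $\ga>0$, we
set
$$
I_\ga=\int_0^\infty\Erfc(s)^\ga\,s^{\frac{N-1}2}ds,\qquad
M_\ga=\frac{\beta_{N-1}(2R)^{\frac{N-1}2}}{\sqrt\Pi}\,I_\ga .
$$

\begin{lem}[Rescaling at the contact point]\label{lem:rescaling}
Assume {\rm(H)}. If $\ga>0$ and $0\le\la(\tau)\to0$ as $\tau\to0^+$, then
$$
\lim_{\tau\to0^+}\tau^{-\frac{N+1}4}\int_B[U(z,\tau)-\la(\tau)]_+^\ga\,dz=M_\ga .
$$
\end{lem}

\begin{proof}
Choose coordinates in which $y_x=0$, $B=\{|z|^2<2Rz_N\}$, and $\Om$ is given near
$0$ by $z_N>\phi(z')$, where
$$
\phi(z')=Q(z')+o(|z'|^2),\qquad Q(z')=\frac12\sum_{j=1}^{N-1}\ka_jz_j^2 .
$$
Let $z\in B$ tend to $0$, and let $y\in\Ga$ be nearest to $z$. Then $y\to0$ and,
since $\na\phi(0)=0$,
$$
d_\Ga(z)\le z_N-\phi(z')=z_N-y_N+\phi(y')-\phi(z')\le(1+o(1))\,d_\Ga(z).
$$
As $|z'|^2<2Rz_N$ in $B$, it follows that
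\begin{equation}\label{distance}
d_\Ga(z)=z_N-Q(z')+o(z_N)\quad\text{as } B\ni z\to0.
\end{equation}
Moreover $Q(z')\le\theta z_N$ in $B$, with
$\theta=R\max(0,\ka_1,\dots,\ka_{N-1})<1$. Thus $d_\Ga/z_N$ is bounded away from
zero in $B$ near $0$. It is also continuous and positive on $\ol B\setminus\{0\}$,
so $d_\Ga\ge c\,z_N$ in $B$ for some $c>0$.

Substitute $z=(\tau^{1/4}\xi,\tau^{1/2}\eta)$, with
$(\xi,\eta)\in\RR^{N-1}\times\RR$. The Jacobian is $\tau^{(N+1)/4}$, and $B$
becomes the set $\{|\xi|^2+\sqrt\tau\,\eta^2<2R\eta\}$, which increases to
$D=\{|\xi|^2<2R\eta\}$ as $\tau\to0^+$.

At a fixed point of $D$, \eqref{distance} gives $d_\Ga(z)/\sqrt\tau\to\eta-Q(\xi)$.
Being of class $C^2$ near $0$, $\Ga$ has interior and exterior tangent balls of a
fixed radius at all its points near $0$. So \eqref{layer} applies and yields
$$
U(z,\tau)\to\Erfc(\eta-Q(\xi)).
$$
On the other hand, \eqref{upper} gives, for $z\in B$ and a constant $C=C(k)$,
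$$
[U-\la]_+\le U\le C\,e^{-d_\Ga^2/(2\tau)}\le C\,e^{-c^2\eta^2/2},
$$
and every positive power of the last function is integrable on $D$. By dominated
convergence, the limit in the statement equals
$$
\int_D\Erfc(\eta-Q(\xi))^\ga\,d\xi\,d\eta .
$$
In the variables $\xi$ and $s=\eta-Q(\xi)$, the set $D$ is
$\{\sum_j(1-R\ka_j)\,\xi_j^2<2Rs\}$. Its section at height $s>0$ is an ellipsoid
of volume $\beta_{N-1}(2Rs)^{(N-1)/2}/\sqrt\Pi$, so the integral is $M_\ga$.
\end{proof}

In the constants below, $\Ga(\cdot)$ stands for the gamma function.

\begin{thm}[Heat content]\label{th:content}
Let $1<p\le\infty$ and assume {\rm(H)}. Then \eqref{content} holds with
$$
c_N=\frac{2^{\frac{N+3}2}\,\pi^{\frac{N-1}2}}{(N+1)\,\Ga\bigl(\frac{N+1}4\bigr)}.
$$
\end{thm}

\begin{proof}
Take $\ga=1$ and $\la=0$ in Lemma \ref{lem:rescaling}. Since $\tau=4t/p'$, we
obtain \eqref{content} with $c_N=2^N\beta_{N-1}I_1$. An integration by parts gives
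$I_1=2\,\Ga(\frac{N+3}4)/[(N+1)\sqrt\pi]$. The stated value follows from
$\beta_n=\pi^{n/2}/\Ga(\frac n2+1)$ and the duplication formula
$\Ga(s)\,\Ga(s+\frac12)=2^{1-2s}\sqrt\pi\,\Ga(2s)$ at $s=\frac{N+1}4$.
\end{proof}

\subsection{Asymptotics for the $q$-means}

The function $\la$ was included in Lemma \ref{lem:rescaling} so that it can be
taken to be the $q$-mean itself.

\begin{thm}[$q$-means]\label{th:mean}
Let $1<p\le\infty$ and assume {\rm(H)}. For $1<q<\infty$, \eqref{mean} holds with
$$
C_{N,q}=\frac{N!}{\Ga\bigl(\frac{N+1}2\bigr)^2}
\int_0^\infty\Erfc(s)^{q-1}s^{\frac{N-1}2}ds .
$$
Moreover, $\mu_\infty^u(x,t)\to1/2$ as $t\to0^+$.
\end{thm}

\begin{proof}
Let $q<\infty$, $\ga=q-1$ and $\mu=\mu_q^u(x,t)$. The derivative of
$\la\mapsto\int_B|U-\la|^q\,dz$ vanishes at $\mu$, that is,
\begin{equation}\label{balance}
\int_B[U-\mu]_+^\ga\,dz=\int_B[\mu-U]_+^\ga\,dz .
\end{equation}
In particular $\mu\ge0$. By minimality, $\|U-\mu\|_{L^q(B)}\le\|U\|_{L^q(B)}$, and
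the last norm tends to $0$ by \eqref{initial} and bounded convergence. Hence
$\mu\to0$.

By Lemma \ref{lem:rescaling}, the left-hand side of \eqref{balance} is asymptotic
to $M_\ga\tau^{(N+1)/4}$. The right-hand side is at most $\mu^\ga|B|$, so $\mu$ is
bounded below by a positive multiple of a power of $\tau$ for small $\tau$. By
\eqref{upper}, $U/\mu\to0$ at every point of $B$, and therefore
$$
\int_B[\mu-U]_+^\ga\,dz=\mu^\ga\int_B[1-U/\mu]_+^\ga\,dz=\mu^\ga\,(|B|+o(1)).
$$
Thus $\tau^{-(N+1)/4}\mu^\ga\to M_\ga/(\beta_NR^N)$. This is \eqref{mean} with
$C_{N,q}=2^N\beta_{N-1}I_\ga/\beta_N$, and the duplication formula at
$s=\frac{N+1}2$ gives the stated value.

Finally, $\mu_\infty^u$ is the average of the maximum and the minimum of
$u(\cdot,t)$ on $\ol B$. The maximum is $u(y_x,t)=1$, and the minimum lies between
$0$ and $u(x,t)$, which tends to $0$.
\end{proof}

\begin{rem}\label{rem:step}
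Theorems \ref{th:content} and \ref{th:mean} are Theorems 3.3 and 3.6 of
\cite{BM1}. There one writes $U=\Erfc(v/\sqrt\tau)$ and infers from \eqref{rate}
that $v-d_\Ga=o(\sqrt t)$ up to $\Ga$ (\cite[Corollary 2.14]{BM1}). The argument
given bounds $v^2-d_\Ga^2$, which near $\Ga$ yields only
$v-d_\Ga=O(\sqrt{t\,|\log t|})$. In fact \eqref{rate} alone is not enough. For
$p=N=2$ in a quadrant, it holds with error $O(t\log t)$, but
$U=1-\Erf(z_1/\sqrt\tau)\Erf(z_2/\sqrt\tau)$, where $\Erf=1-\Erfc$. At
$z=(\sqrt\tau,\sqrt\tau)$, the difference $v-d_\Ga$ is then a fixed non-zero
multiple of $\sqrt\tau$. Lemma \ref{lem:layer} supplies the missing information.
\end{rem}

\appendix
\section{Viscosity solutions and radial barriers}

We recall what \eqref{equation} means for a continuous function (see \cite{CIL}
and \cite[Appendix A]{BM1}), using the time $\tau$. If $\varphi$ is of class $C^2$
and $U-\varphi$ has a local maximum at a point of $\Om\times(0,\infty)$, then
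$\cP\varphi\le0$ there. At a local minimum, $\cP\varphi\ge0$. If $\na\varphi=0$ at
the point, the inequality must hold with some unit vector in place of
$\na\varphi/|\na\varphi|$. Our barriers are smooth, so they can serve as test
functions.

\begin{lem}[Comparison]\label{lem:comparison}
Let $w$ be a radial function on $\RR^N\times(0,T]$.
\begin{enumerate}[(a)]
\item Suppose that $\cP w\ge0$, $w\ge0$, and $w\ge1$ for $z$ outside a compact set
$K\subset\Om$. Then $U\le w$ on $\ol\Om\times(0,T]$.
\item Suppose that $\cP w\le0$ and $w\le1$ in $\Om\times(0,T]$, and that
$\limsup w\le0$ along every sequence in that set with $\tau\to0$ or
$|z|\to\infty$. Then $w\le U$ on $\ol\Om\times(0,T]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h=U-w$ in case (a) and $h=w-U$ in case (b). Say that a sequence in
$\Om\times(0,T)$ \emph{escapes} if $\tau\to0$, or $|z|\to\infty$, or it converges
to a point of $\Ga\times(0,T]$. Along such a sequence, $\limsup h\le0$. In case
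(a), this is because $h\le0$ outside $K$, while on $K$ we have $h\le U\to0$
uniformly as $\tau\to0$. In case (b), it follows from $U\ge0$ for the first two
kinds of sequence, and from \eqref{boundary} for the third.

Suppose that $h>0$ somewhere in $\Om\times(0,T)$. Then $h-\de/(T-\tau)$ has a
positive supremum there for some $\de>0$. A maximizing sequence has no escaping
subsequence, so it accumulates at a point of $\Om\times(0,T]$. There $h$ is
continuous, hence $\tau<T$ and the supremum is attained. In case (a), the test
function $w+\de/(T-\tau)$ gives $\cP w\le-\de/(T-\tau)^2<0$ at this point. In case
(b), $w-\de/(T-\tau)$ gives $\cP w>0$. Both contradict the assumptions. So $h\le0$
in $\Om\times(0,T)$, and on $\ol\Om\times(0,T]$ by continuity.
\end{proof}

\begin{rem}
The bounds $0\le u\le1$ only specify how the jump in the data is understood.
Suppose merely that $u$ is bounded and that its limit values at $\Ga\times\{0\}$
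lie between the two prescribed values $0$ and $1$. Since $\cP(|z|^2+k\tau)=0$, the
second paragraph of the proof applies to $w=1+\varepsilon(|z|^2+k\tau)$ from above
and to $w=-\varepsilon(|z|^2+k\tau)$ from below. Letting $\varepsilon\to0^+$ gives
$0\le u\le1$.
\end{rem}

\end{document}
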